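\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{RFRS groups and semistability at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Is every finitely presented group semistable at infinity? We show that the answer is yes for all virtually RFRS groups. This covers every finitely presented subgroup of a right-angled Artin group, of a Coxeter group or of a cubulated hyperbolic group, and it proves for these groups Hopf's conjecture that $H^2(G;\Z G)$ is free abelian. The main tool is a combination theorem which, unlike that of Mihalik and Tschantz, does not require the vertex groups to be finitely presented.
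\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely presented group, and let $X$ be the universal cover of a finite complex with fundamental group $G$. The following question has been open since the early 1980s (see \cite{M1,M3}): {\it are any two proper rays in $X$ which determine the same end properly homotopic?} When they are, $G$ is called {\it semistable at infinity}. The fundamental pro-group of each end is then independent of the base ray, and $H^2(G;\Z G)$ is free abelian \cite{GM}. A conjecture attributed to Hopf predicts the latter for every finitely presented group. It motivated the study of proper $3$-realizability in \cite{CLQR}, where the fundamental pro-groups of one-relator groups are described.

Semistability is known for one-relator groups, hyperbolic groups, and Artin and Coxeter groups (see the survey \cite{M3}), for cocompactly cubulated groups \cite{Sh}, and for groups with an infinite finitely generated normal subgroup of infinite index \cite{M1}. These results do not pass to subgroups. For instance, a finitely presented subgroup of a right-angled Artin group need not have a finite classifying space, and so need not be cocompactly cubulated.

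Following Agol \cite{Ag1}, a group $G$ is {\it RFRS} (residually finite rationally solvable) if there is a chain $G=G^{0}\geq G^{1}\geq\cdots$ of normal subgroups of finite index, with trivial intersection, such that $G^{i+1}$ contains the kernel of $G^{i}\to H_1(G^{i};\Q)$. Such groups are torsion-free, and their subgroups are again RFRS. Our main result is the following.

\begin{theorem}\label{main}
Every finitely presented virtually RFRS group $G$ is semistable at infinity. In particular, $H^2(G;\Z G)$ is free abelian.
\end{theorem}

When the first $\ell^2$-Betti number $b_1^{(2)}(G)$ vanishes, this follows from Kielak's virtual fibring theorem \cite{Ki} and \cite{M1}. In general we replace the fibration by the following splitting, in which $F_d$ denotes a free group of rank $d$.

\begin{proposition}\label{structure}
Every non-trivial finitely generated RFRS group has a subgroup $G_1$ of finite index which is an HNN-extension, with finitely generated base $A$, stable letter $t$ and associated subgroups $H$ and $tHt^{-1}$, such that
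\[
A=H*F_+=tHt^{-1}*F_-,\qquad F_+\cong F_-\cong F_d,\qquad d=b_1^{(2)}(G_1).
\]
\end{proposition}

Mihalik and Tschantz \cite{MT} proved that an HNN-extension or amalgam of finitely presented semistable groups over a finitely generated subgroup is semistable. This cannot be applied here: $A$ need not be finitely presented even if $G_1$ is, and we know no more about $A$ at infinity than about $G_1$. In \S2 we define {\it strong semistability}, a property of finitely generated groups which agrees with semistability for one-ended finitely presented groups. For this property we prove the following combination theorem.

\begin{theorem}\label{comb}
Let $G$ be a one-ended torsion-free group which is the fundamental group of a finite graph of groups with finitely generated vertex and edge groups. Suppose that each one-ended free factor of each vertex group is contained in a strongly semistable subgroup of $G$. Then $G$ is strongly semistable.
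\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that {\it every finitely generated one-ended virtually RFRS group is strongly semistable}. By Lemma \ref{subgroup} it suffices to treat a one-ended group $G_1$ as in Proposition \ref{structure}. Let $\chi:G_1\to\Z$ send $A$ to $0$ and $t$ to $1$.

By Grushko's theorem, $A$ has finitely many conjugacy classes of one-ended free factors. Since $F_+$ and $F_-$ are free, the inclusions identify these classes with those of $H$, and also with those of $tHt^{-1}$. So conjugation by $t$ induces a permutation of them. It follows that each one-ended free factor $B$ of $A$ is normalized by an element $s$ with $\chi(s)>0$. The subgroup $B\rtimes\langle s\rangle$ is strongly semistable by Lemma \ref{fibred}, and Theorem \ref{comb} applies.

Now let $G$ be finitely presented. Semistability is invariant under passage to subgroups of finite index, so we may assume that $G$ is RFRS. Then $G$ is a free product of a free group and finitely many finitely presented one-ended RFRS groups. The latter are semistable by the above and Lemma \ref{equiv}. Hence so is $G$, by \cite{M2}. The last assertion follows from \cite{GM}.
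\end{proof}

\begin{corollary}
Every finitely presented subgroup of a right-angled Artin group, of a Coxeter group, or of a cocompactly cubulated hyperbolic group is semistable at infinity.
\end{corollary}

\begin{proof}
We may take the ambient group to be finitely generated. It is then virtually a subgroup of a finitely generated right-angled Artin group \cite{HW,Ag2}, and so it is virtually RFRS \cite{Ag1}.
\end{proof}

A second application of Theorem \ref{comb} reaches groups which need not be residually finite.

\begin{corollary}
Let $G$ be a finitely presented torsion-free group acting on a tree. If every finitely generated subgroup of a vertex stabilizer is virtually RFRS, then $G$ is semistable at infinity.
\end{corollary}

\begin{proof}
As above, we may assume that $G$ is one-ended. By Dunwoody's resolution theorem \cite[VI.4.4]{DD}, $G$ is the fundamental group of a finite graph of finitely generated groups whose vertex groups fix vertices of the given tree. Their one-ended free factors are strongly semistable, by the proof of Theorem \ref{main}. Apply Theorem \ref{comb} and Lemma \ref{equiv}.
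\end{proof}

In particular, finitely presented ascending HNN-extensions of finitely generated RFRS groups are semistable. Ascending HNN-extensions of finitely generated groups are a standard test case for the general question (see \cite{M3}).

\begin{remark}
Proposition \ref{structure} rests on the main technical theorem of \cite{Ki}, and for $d=0$ it is Kielak's fibring theorem. It is an algebraic counterpart of Agol's result on depth one foliations \cite{Ag1}, and is close to the virtual free-by-cyclic theorems of \cite{KL,Fi}. It may overlap with recent work on coherence \cite{FLS}, so we prove it in full but claim no priority for it. The proof of Theorem \ref{comb} uses Whitehead graphs and Kropholler's corner argument \cite{Kr}. It also uses the idea of first making half-spaces one-ended, which is due to Shepherd \cite{Sh} (see also \cite{MS}).
\end{remark}

The question for arbitrary finitely presented groups is not settled here. The next case suggested by our method contains both the RFRS groups and the torsion-free one-relator groups.

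\begin{conjecture}
Every finitely generated one-ended locally indicable group is strongly semistable.
\end{conjecture}

\section{Finitely generated groups and their covers at infinity}

In this section we introduce strong semistability and establish its basic properties. Graphs are locally finite unless stated otherwise. Maps of graphs send vertices to vertices and edges to edge paths, possibly constant. If $D$ is a set of vertices, then $Y-D$ is obtained from a graph $Y$ by deleting these vertices and the edges incident to them, and $N_r(D)$ is the $r$-neighbourhood of $D$. ``Almost'' always means ``with finitely many exceptions''.

\begin{definition}
A {\it marked cover} of a graph $\Gamma$ is a covering map $E\to\Gamma$ together with a section $\sigma$ over $\Gamma-D_\sigma$, for some finite set $D_\sigma$. The cover need not be connected or finite-sheeted. Its {\it $r$-defect} is the set of vertices of $\Gamma$ which lie on a loop of length at most $r$ with non-trivial monodromy.

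Let $Y$ be a subgraph of $\Gamma$, or more generally a graph with a proper map to $\Gamma$. A section of the induced cover of $Y$ is {\it preferred} if it agrees with $\sigma$ at almost all vertices. We call $Y$ {\it flat} if it has a preferred section. We call it {\it flat outside} $D$ if it becomes flat when the preimage of $D$ is deleted.
\end{definition}

Subgraphs of flat graphs are flat. By unique path lifting, {\it two preferred sections coincide on every infinite connected subgraph on which both are defined}.

A {\it model} of a finitely generated group is a connected graph on which it acts freely and cocompactly.

\begin{definition}\label{strong}
An infinite finitely generated group is {\it strongly semistable} if there are a model $\Gamma$ and a number $r$ with the following property. For each finite set of vertices $C$ there is a finite set $D$, empty when $C$ is empty, such that $\Gamma$ is flat outside $D$ for every marked cover whose $r$-defect lies in $C$.
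\end{definition}

The point is that $D$ does not depend on $D_\sigma$. The property persists when $r$ is increased. From now on $C$ denotes a finite set containing the $r$-defect of the marked cover under consideration. A finite set is {\it controlled} if it depends on $C$ but not on the marked cover, and is empty when $C$ is empty.

Let $\Gamma$ be connected, $Y\subset\Gamma$ a subgraph, and $\phi:Y'\to\Gamma$ a proper map. We say that $Y$ is {\it $r$-close} to $Y'$ if we can choose
\begin{itemize}
\item for each vertex $y$ of $Y$, a vertex $y'$ of $Y'$ and a path $\alpha_y$ from $y$ to $\phi(y')$;
\item for each edge $e$ of $Y$, from $y$ to $z$, a path $\gamma_e$ in $Y'$ from $y'$ to $z'$,
\end{itemize}
so that the paths $\alpha_y$ and the loops $e\,\alpha_z\,\phi(\gamma_e)^{-1}\alpha_y^{-1}$ have length at most $r$. Such an $r$ exists in each of the following cases, since only finitely many choices have to be made:
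\begin{itemize}
\item[(a)] $\Gamma$ is a model of $G$, $Y'$ is a model of a subgroup $P$, $\phi$ is equivariant, and $Y$ is invariant and cocompact under a subgroup of $P$;
\item[(b)] $Y'$ is connected, and the inclusion of $Y$ lifts to $Y'$ outside a finite set.
\end{itemize}

\begin{lemma}\label{close}
If $Y$ is $r$-close to $Y'$ and $Y'$ is flat outside $D$, then $Y$ is flat outside $C\cup N_r(D)$.
\end{lemma}

\begin{proof}
Transport a preferred section over $Y'-\phi^{-1}(D)$ back along the paths $\alpha_y$. If an edge $e$ has no endpoint in $C\cup N_r(D)$, then $\gamma_e$ avoids $\phi^{-1}(D)$ and the loop attached to $e$ has trivial monodromy. So the transported values extend over $e$. They agree with $\sigma$ almost everywhere because the $\alpha_y$ have bounded length.
\end{proof}

\begin{lemma}\label{subgroup}
Let $\Gamma$ be a model of $G$, let $P\leq G$ be strongly semistable, and let $Y\subset\Gamma$ be invariant and cocompact under a subgroup of $P$. If $r$ is large enough, there is a controlled set outside which all translates $gY$, $g\in G$, are flat.

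In particular, Definition \ref{strong} does not depend on the model, and a group with a strongly semistable subgroup of finite index is strongly semistable.
\end{lemma}

\begin{proof}
Let $Y'$ and $r'$ be as in Definition \ref{strong} for $P$, and choose an equivariant map $\phi:Y'\to\Gamma$. For $r$ large, the pull-back of the marked cover under $g\phi$ has $r'$-defect in $(g\phi)^{-1}(C)$. This set is finite, and it is empty unless $g$ lies in one of finitely many cosets of $P$. Hence all the maps $g\phi$ are flat outside a single controlled set. Now use (a) and Lemma \ref{close}. For the last sentence take $Y=\Gamma$.
\end{proof}

The next lemma adapts an argument of Mihalik \cite{M1}.

\begin{lemma}\label{fibred}
If $B$ is infinite and finitely generated, then every semidirect product $B\rtimes\Z$ is strongly semistable.
\end{lemma}

\begin{proof}
Let $S$ be a finite generating set of $B$, let $t$ generate $\Z$, and let $\Gamma$ be the Cayley graph for $S\cup\{t\}$. The $n$-th {\it level} is the subgraph spanned by $t^nB$. For $s\in S$ write $t^{-1}st$ and $tst^{-1}$ as words in $S$, and let $r$ bound the lengths of the resulting relators. The relators of the first kind push each edge $e$ of a level to a path in the next level. Iterating, we get a strip of relator loops above $e$. Those of the second kind give a strip below $e$.

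Choose $k$ so that $C$ lies above level $k$. For a vertex $x$ of level at least $k$, let $\tau^+(x)$ be the transport of $\sigma(xt^n)$ down the $t$-edges, for $n$ large. Almost all of these upward rays miss $D_\sigma$, so $\tau^+=\sigma$ almost everywhere. Clearly $\tau^+$ extends over the $t$-edges. It also extends over each edge whose upper strip misses $C$, because high levels miss $D_\sigma$. Each level has only finitely many edges whose upper strip meets $C$, and levels above $C$ have none. So the part of $\Gamma$ at levels $\geq k$ is flat outside a controlled set $D$.

In the same way, the lower strips show that the part at levels $\leq k$ is flat. The two sections agree on the infinite components of the complement of $D$ in level $k$. Adding the finite components to $D$ finishes the proof.
\end{proof}

The main step towards Theorem \ref{comb} concerns a single vertex group. A {\it cut} of a graph is a set $U$ of vertices joined to its complement by finitely many edges. It {\it splits} a subgraph $Y$ if both $U$ and its complement contain infinitely many vertices of $Y$.

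Let $A=B_1*\cdots*B_k*F$ be finitely generated, with each $B_i$ one-ended and $F$ free. Let $\Gamma_A$ be the Cayley graph for the union of a basis of $F$ and finite generating sets of the $B_i$. Its {\it blocks} are the translates of the Cayley graphs of the $B_i$ and the single edges labelled by the basis of $F$.

Suppose we are given finitely many infinite subgroups $P_j\leq A$, and for each of them a connected subgraph $L_j$ which is invariant and cocompact under $P_j$. Let $\cL$ be the family of all translates $aL_j$, indexed by the cosets $aP_j$. Each vertex lies in finitely many members of $\cL$. Let $\cL'$ be obtained from $\cL$ by removing the single member $L_0$.

\begin{proposition}\label{free}
Assume that
\begin{itemize}
\item[(*)] every cut of $\Gamma_A$ which splits no member of $\cL'$ is finite or cofinite.
\end{itemize}
If $r$ is large enough, there is a controlled set $D$ with the following property. Whenever all infinite blocks and all members of $\cL'$ are flat outside $C$, the graph $\Gamma_A$ is flat outside $D$.
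\end{proposition}

\section{Proof of Proposition \ref{free}}

There is nothing to prove if $A=B_1$. So we assume that each vertex lies in at least two blocks. The proof has four steps.

\medskip
\noindent{\bf 1. Branches and their atoms.}
Let $\beta$ be a block and $v$ a vertex of $\beta$. The {\it branch} $\Omega(v,\beta)$, with {\it root} $v$ and block $\beta$, is the smallest subgraph which contains $\beta$ and, with each vertex $w\neq v$, all blocks through $w$. Its {\it children} are the branches $\Omega(w,\beta')$ with $w\in\beta-\{v\}$ and $\beta'\neq\beta$.

Fix a vertex $o\in L_0$. We regard $\Gamma_A$ itself as a branch, with root $o$, block $\{o\}$ and children the $\Omega(o,\beta')$. From now on we only consider $\Gamma_A$ and its descendants. A finite set meets only finitely many of these. Since the blocks are arranged in a tree, a connected subgraph has connected or empty intersection with each block and each branch.

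A cut of a branch $\Omega$ is {\it admissible} if it splits no $L\cap\Omega$ with $L\in\cL'$. Modulo finite sets, the admissible cuts form a finite Boolean algebra. For $\Omega=\Gamma_A$ this is (*). For any other branch, suppose that an admissible cut has finite intersection with each of the finitely many members of $\cL'$ through the root. It is then a cut of $\Gamma_A$ which splits no member of $\cL'$ and has infinite complement, so it is finite by (*). Thus an admissible cut is determined, up to a finite set, by which of these members it meets in an infinite set.

Partition the vertices of $\Omega$ into representatives of the minimal non-zero elements of this algebra, and call them the {\it atoms} of $\Omega$. Choose a finite connected subgraph $\kappa(\Omega)\subset\Omega$ containing the root and all edges between distinct atoms. For an atom $U$, let $\widehat U$ be the union of $\kappa(\Omega)$ and the subgraph spanned by $U$. It is infinite and connected. After enlarging $\kappa(\Omega)$ we may assume that
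\begin{equation}\label{inside}
L\cap\Omega\subset\widehat U\quad\text{if $L\in\cL'$ contains the root and $L\cap U$ is infinite.}
\end{equation}

Each branch is either rooted in $L_0$ or disjoint from $L_0$. Say that two branches have the same {\it type} if both are rooted in $L_0$ and they differ by an element of $P_0$, or if both are disjoint from $L_0$ and they differ by an element of $A$. There are finitely many types. The translation between two branches of the same type matches up the members of $\cL'$ which meet them, and it carries children to children of the same type. We make the choices above compatibly with these translations.

\medskip
\noindent{\bf 2. The Whitehead graph of a branch.}
Let $\Omega$ be a branch with block $\beta$. Define a graph $W=W(\Omega)$ with two kinds of vertices:
\begin{itemize}
\item the pairs $(L,w)$ with $L\in\cL'$ and $w$ a vertex of $L\cap\beta$;
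\item the atoms of the children of $\Omega$.
\end{itemize}
A pair $(L,w)$, or an atom of a child with root $w$, is said to be {\it located} at $w$. Join $(L,w)$ to $(L,w')$ for each edge of $L\cap\beta$ from $w$ to $w'$. Join $(L,w)$ to an atom $V$ located at $w$ if $L\cap V$ is infinite. The graph $W$ is locally finite, and it is finite if $\beta$ is finite.

All pairs belonging to a given $L$ lie in one component of $W$. An admissible cut of $\Omega$ splits no atom of a child. It also places any two atoms in the same component of $W$ on the same side, up to finite sets.

Conversely, let $W_0$ be a finite component. The union of its atoms is an admissible cut of $\Omega$. Indeed, a member $L$ which meets $\Omega$ but not $\beta$ lies in a single child, so it is not split. If the pairs of $L$ lie in $W_0$, then $L\cap\beta$ is finite and $L\cap\Omega$ is almost contained in the union. If they lie in another component, then $L$ meets the union in a finite set.

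Thus each finite component which contains an atom determines an atom of $\Omega$, up to a finite set. A finite component without atoms comes from a member $L$ with $L\cap\Omega$ finite, and such an $L$ contains the root. Hence {\it $W$ has only finitely many finite components}.

We now attach to each atom $U$ of $\Omega$ a connected graph $Y_U$ with a proper map to $\Gamma_A$.
\begin{itemize}
\item[(i)] If $U$ is determined by a finite component $W_0$, form $Y_U$ from $W_0$ by gluing a copy of $\widehat V$, at its root, to each vertex of $W_0$ which is an atom $V$. Send each vertex of $W_0$ to its location, and each edge to the corresponding edge or constant path.
\item[(ii)] Otherwise $\beta$ is infinite. Let $Y_U$ be the union of $\beta$ and the subgraphs $\widehat V$, where $V$ runs over the atoms in infinite components of $W$.
\end{itemize}
In both cases $\widehat U$ lifts to $Y_U$ outside a finite set. By (b), and since there are finitely many types, we can choose $r$ so that {\it $\widehat U$ is $r$-close to $Y_U$ for every atom $U$ of every branch}.

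\medskip
\noindent{\bf 3. Branches which miss $C$.}
Take a marked cover as in the statement. Fix preferred sections over $L-C$ for all $L\in\cL'$, and over $\beta-C$ for all infinite blocks $\beta$. We claim that
\begin{equation}\label{claim}
\text{if $\Omega\cap C=\emptyset$, then $\widehat U$ is flat for every atom $U$ of $\Omega$.}
\end{equation}
This is clear if $\Omega$ misses $D_\sigma$. Only finitely many branches meet $D_\sigma$, so by induction we may assume the claim for all children of $\Omega$.

Each vertex of $W$ located at $w$ then has a {\it value} in the fibre over $w$, given by the preferred section of $L$ or of $\widehat V$. If $(L,w)$ is adjacent to an atom $V$ of a child $\Omega'$, the two values are equal. Indeed, by \eqref{inside} both sections are defined on the infinite connected graph $L\cap\Omega'$, which contains $w$. The values at adjacent pairs $(L,w)$ and $(L,w')$ correspond under transport along the edge. Consequently $Y_U$ is flat in case (i).

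In case (ii), call a vertex of $W$ {\it regular} if its value is that of the preferred section of $\beta$. By the previous paragraph, regularity is constant on components of $W$. Almost all vertices are regular. To see this, note that almost all children and almost all members of $\cL'$ miss $C\cup D_\sigma$ and so carry the section $\sigma$, while the sections of $\beta$ and of the remaining members agree with $\sigma$ almost everywhere.

Hence every vertex of an infinite component is regular. The graphs which make up $Y_U$ meet only in roots and in the connected graphs $\kappa(\Omega')$, and their sections agree at the roots. So these sections fit together, and $Y_U$ is flat.

In either case Lemma \ref{close} shows that $\widehat U$ is flat, which proves \eqref{claim}. If $C$ is empty we are done, because $\Gamma_A$ has a single atom.

\medskip
\noindent{\bf 4. Branches which meet $C$.}
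Suppose that $C$ is not empty, and call a branch {\it inner} if it meets $C$. There are finitely many inner branches, and $\Gamma_A$ is the union of their blocks and their non-inner children.

Let $\Omega$ be an inner branch with infinite block $\beta$. Delete from $W(\Omega)$ the vertices located in $C$ and the atoms of inner children. This removes finitely many vertices from a locally finite graph with finitely many finite components. So only finitely many vertices of the remaining graph lie in finite components. The argument of Step 3 shows that all vertices of its infinite components are regular.

Call a non-inner child of $\Omega$ {\it ordinary} if all its atoms lie in these infinite components. Almost all children are ordinary, and which ones are ordinary depends only on $C$. The sections of the atoms of an ordinary child agree at the root with each other and with the section of $\beta-C$. So the union of $\beta-C$ and the ordinary children is flat. If the block of an inner branch is finite, we declare none of its finitely many children ordinary.

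Let $D$ consist of $C$, the roots of the inner branches, the vertices of their finite blocks, and the vertices of $\kappa(\Omega')$ for each child $\Omega'$ of an inner branch which is neither inner nor ordinary. This is a controlled set. The graph $\Gamma_A-D$ is a finite disjoint union of subgraphs, each contained either in one of the flat unions just described or in a graph $\widehat V$ covered by \eqref{claim}. Hence it is flat. \qed

\section{Proof of Theorem \ref{comb}}

We first improve the splitting so that (*) holds at every vertex. We then apply Proposition \ref{free} along the Bass--Serre tree.

\medskip
\noindent{\bf 1. Choice of the splitting and of a model.}
Consider the splittings of $G$ as a finite graph of finitely generated groups in which each vertex group is conjugate into one of the given vertex groups. By Kurosh's theorem they all satisfy the hypothesis of Theorem \ref{comb}. Since $G$ is one-ended, an edge with trivial group separates off a part with trivial fundamental group, and that edge and part can be deleted. Among the splittings with non-trivial edge groups, choose one which minimizes
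\[
\sum_e\,(2\rk G_e-1),
\]
where $\rk$ is the minimal number of generators. If it has no edges, then $G$ is strongly semistable by hypothesis. So assume that it has an edge, and let $\mathcal T$ be its Bass--Serre tree.

By the theorems of Grushko and Stallings, each vertex group is a free product as in Proposition \ref{free}. Build a model $\Gamma$ of $G$ from copies $\Gamma_v$ of the corresponding Cayley graphs, one for each vertex $v$ of $\mathcal T$. For each edge $\varepsilon=[v,v']$ of $\mathcal T$ we add, equivariantly, one $G_\varepsilon$-orbit of {\it connecting edges} from $\Gamma_v$ to $\Gamma_{v'}$.

The endpoints of these edges in $\Gamma_v$ form a coset of an edge group. Choose equivariantly a connected subgraph $L_{v,\varepsilon}\subset\Gamma_v$ which contains this coset and is invariant and cocompact under $G_\varepsilon$. These subgraphs form the family $\cL$ at $v$. A cut splits a member of $\cL$ if and only if it splits the corresponding coset.

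A cut of $\Gamma_v$ which splits no member of $\cL$ extends to a cut of $\Gamma$: put each component of $\Gamma-\Gamma_v$ on the side which almost contains its coset. Since $G$ is one-ended, we conclude that
\begin{itemize}
\item[(**)] every cut of $\Gamma_v$ which splits no member of $\cL$ is finite or cofinite.
\end{itemize}

\medskip
\noindent{\bf 2. Condition (*) holds for every $v$ and every $L_0\in\cL$.}
Suppose not. Identify the vertex set of $\Gamma_v$ with its stabilizer $A$, in such a way that the coset of $L_0$ is the edge group $H$.

Form a graph $O$, not locally finite, by adding to $\Gamma_v$ a new vertex for each member of $\cL'$ and joining it to all points of the corresponding coset. Then $H$ acts on $O$, and $O$ has a cut with both sides infinite. By Dunwoody's theorem \cite{Du}, any connected graph with such a cut has one, say $U_0$, which is {\it nested} with all its images under automorphisms. Here two sets are nested if some side of one is disjoint from some side of the other.

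Let $U\subset A$ be the union of $U_0\cap H$ and the cosets $aH\neq H$ whose new vertex lies in $U_0$. It differs from $U_0\cap A$ by a finite set. So $U$ is a cut of $\Gamma_v$ with both sides infinite which splits no member of $\cL'$, and it is nested with its $H$-translates. By (**) it splits $H$.

Let $a\in A-H$. Intersect the side of $U$ which misses $aH$ with the side of $aU$ which misses $H$. The result is a cut which splits no member of $\cL$, is a union of cosets of $H$, and misses $H$. As $H$ is infinite, (**) shows that it is empty. Thus all $A$-translates of $U$ are nested.

Only finitely many translates separate two given vertices. They are therefore dual to the edges of an $A$-tree $\mathcal S$ with one orbit of edges \cite[Ch.~II]{DD}: each translate is the preimage of a half-tree under an orbit map $A\to\mathcal S$. The stabilizer of an unoriented edge preserves a finite set of edges of $\Gamma_v$, so it is trivial.

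An edge on the axis of a hyperbolic element of a subgroup splits that subgroup. Hence the edge groups at $v$ belonging to the other orbits of $\cL$ contain no hyperbolic elements. Being finitely generated, they fix vertices of $\mathcal S$. On the other hand, a subgroup which fixes a vertex is split by no edge, because edge stabilizers are trivial. So $H$ fixes no vertex. The edges of its minimal subtree split $H$, and so they are $H$-translates of $U$. Thus $H$ inherits a splitting with one edge, $H=H_1*H_2$ or $H=H_1*\Z$.

Realize these splittings of $A$ and $H$ by graphs of spaces, each with a single arc joining its vertex spaces. Realize $H\to A$ by a map which takes vertex spaces into vertex spaces and takes the arc homeomorphically onto the arc. All other ends of edges incident to $A$ can be attached to the vertex spaces. In the resulting graph of spaces for $G$, the arc of $A$ is a free face of the square $(\text{arc of }H)\times[0,1]$.

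Collapsing this square gives a new splitting of $G$. In it, $A$ is replaced by one or two of its free factors, and the edge group $H$ is replaced by $H_1$ and $H_2$, or by $H_1$ alone. After deleting any edge with trivial group, the sum in Step 1 has decreased, by Grushko's theorem. This is a contradiction.

\medskip
\noindent{\bf 3. Sections over the vertex spaces.}
Choose $r$ so large that Proposition \ref{free} holds for every $v$ and $L_0$, that Lemma \ref{subgroup} holds for the infinite blocks of the $\Gamma_v$, and that $L_{v,\varepsilon}$ is $r$-close to $\Gamma_{v'}$ for every edge $\varepsilon=[v,v']$. Up to translation these are finitely many conditions. Take a marked cover of $\Gamma$ with $r$-defect in $C$. By Lemma \ref{subgroup} we may enlarge $C$ to a controlled set outside which all infinite blocks are flat.

Fix a root $v_0$ of $\mathcal T$. At a vertex $v\neq v_0$, let $L_0$ be the member of $\cL$ belonging to the edge towards $v_0$. At $v_0$ choose $L_0$ arbitrarily. In both cases each member of $\cL'$ belongs to an edge from $v$ to a child of $v$. Let $\mathcal T_0$ be the finite set of vertices $v$ such that $C$ meets $\Gamma_v$ or the graph of a descendant of $v$.

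If $v\notin\mathcal T_0$, then $\Gamma_v$ is flat. This is clear when $D_\sigma$ misses the graphs of $v$ and all its descendants, and that is the case for almost all $v$. So by induction we may assume that the graphs of all children of $v$ are flat. The members of $\cL'$ are then flat by Lemma \ref{close}, and Proposition \ref{free} applies with empty $C$.

For $v\in\mathcal T_0$ we use the same two results, proceeding from the leaves of $\mathcal T_0$ to the root. We obtain controlled sets $D_v$ such that $\Gamma_v$ is flat outside $D_v$. Let $D$ be the union of $C$ and these sets. We now have preferred sections over all the graphs $\Gamma_v-D$. Almost all of them are restrictions of $\sigma$, so together they agree with $\sigma$ almost everywhere.

\medskip
\noindent{\bf 4. The connecting edges.}
Call a connecting edge {\it matched} if the sections of Step 3 are defined at its endpoints and extend over it. Almost all connecting edges are matched.

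The connecting edges over $\varepsilon=[v,v']$ are the vertices of a Cayley graph of $G_\varepsilon$, which is infinite, connected and locally finite. Two neighbours in this graph form a loop together with a path in $\Gamma_v$ and a path in $\Gamma_{v'}$. These loops can be chosen equivariantly, and we may assume that $r$ bounds their lengths. If such a loop misses $D$, then one of its two connecting edges is matched if and only if the other is.

Delete from these Cayley graphs the connecting edges which meet $N_r(D)$. Every connecting edge in an infinite component of what remains is matched. The other connecting edges are finite in number, and their endpoints form a controlled set. After adding this set to $D$, the graph $\Gamma$ is flat outside $D$. \qed

\section{Proof of Proposition \ref{structure}}

\noindent{\bf 1. Preliminaries.}
Let $G$ be a non-trivial finitely generated RFRS group. The ring $\Q G$ embeds in its Linnell division ring $\cD$, and $b_1^{(2)}(K)=\dim_{\cD}H_1(K;\cD)$ for subgroups $K\leq G$ (see \cite{Ki}). Let $I_K\subset\Q K$ be the augmentation ideal. For $K$ of finite index $m$ in $G$, the space $\cD\otimes_{\Q K}I_K$ and its dual, the space of $1$-cocycles $K\to\cD$, therefore have dimension
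\begin{equation}\label{dim}
b_1^{(2)}(K)+1=m\,b_1^{(2)}(G)+1.
\end{equation}

For $\psi\in H^1(K;\R)$, the Novikov ring $\widehat{\Q K}^{\psi}$ consists of the formal series whose support has finitely many elements below each value of $\psi$. We use the following theorem of Kielak \cite[Thm.~5.2]{Ki}.

\smallskip
{\it Let $C_*$ be a chain complex of finitely generated free $\Q G$-modules such that $H_p(\cD\otimes_{\Q G}C_*)=0$ for $p\leq1$. Then there are a subgroup $G_1$ of finite index and a non-empty open subset of $H^1(G_1;\R)$, invariant under $\psi\mapsto-\psi$, on which $H_p(\widehat{\Q G_1}^{\psi}\otimes_{\Q G_1}C_*)=0$ for $p\leq1$.}

\medskip
\noindent{\bf 2. Pushing edges up and down.}
Let $\Gamma$ be the Cayley graph of $G$ for a finite generating set $S$. Choose $S_0\subset S$ so that the elements $s-1$, $s\in S_0$, form a basis of $\cD\otimes I_G$. Let $T\subset\Gamma$ consist of all vertices and the edges labelled by $S_0$.

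If $X$ is the Cayley complex of a presentation of $G$ on $S$, then
\[
H_p(\cD\otimes C_*(X,T;\Q))=0\qquad(p\leq1).
\]
This remains true if we keep only a suitable finite number of orbits of $2$-cells. Kielak's theorem now gives a subgroup $G_1$ of finite index and an epimorphism $\chi:G_1\to\Z$ such that the first Novikov homology of $(X,T)$ vanishes for both $\chi$ and $-\chi$. Put $N=\ker\chi$ and $d=b_1^{(2)}(G_1)$, and choose $t$ with $\chi(t)=1$. By \eqref{dim}, the finite graph $G_1\backslash T$ has $d$ more edges than vertices.

Assign integer heights to the vertices and edges of $\Gamma$ so that $g\in G_1$ raises heights by $\chi(g)$. Let $e$ be an edge not in $T$. Modulo $T$, it is the boundary of a Novikov $2$-chain for $\chi$. Truncating this chain far above $e$ gives a finite $1$-cycle in which $e$ has coefficient $1$, and all of whose other edges lie in $T$ or are higher than $e$.

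So the endpoints of $e$ are joined by a path $p^+(e)$ made of edges of $T$ and edges higher than $e$. Using $-\chi$ we get a similar path $p^-(e)$, with lower edges. Choose these paths equivariantly. Let $c\geq1$ bound the difference in height between $e$ and the edges of $p^\pm(e)$, and also between any edge and its endpoints.

\medskip
\noindent{\bf 3. The groups $H$ and $A$.}
Let $\Delta(a,b)$ be the finite subgraph of $N\backslash\Gamma$ consisting of
\begin{itemize}
\item the edges not in $T$ with height in $[a,b]$,
\item the edges in $T$ with height in $[a-c,b+c]$,
\item the vertices with height in $[a-2c,b+2c]$.
\end{itemize}
Let $x_0$ be the image of the vertex $1$. Choose $a\ll0\ll b$ so that the component of $x_0$ in $\Delta(a+1,b)$ contains the image of a path from $1$ to $t$ and all vertices with height in $[-c,c]$. We also require that the image of its fundamental group in $N$, together with $t$, generates $G_1$.

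Let $H$ and $A$ be the images in $N$ of $\pi_1(\Delta(a,b),x_0)$ and $\pi_1(\Delta(a,b+1),x_0)$. The image of $\pi_1(\Delta(a+1,b+1),x_0)$ is then $tHt^{-1}$. Cutting loops at vertices with height in $[-c,c]$ shows that $A=\langle H,tHt^{-1}\rangle$.

We claim that {\it $A$ is generated by $H$ and $d$ further elements}. Write $\Delta=\Delta(a,b)$ and $\Delta''=\Delta(a,b+1)$. Let $\Delta'$ be obtained from $\Delta''$ by removing the edges of height $b+1$ which are not in $T$. The paths $p^-(e)$ show that this removal changes neither the vertex sets of the components nor the images of their fundamental groups in $N$.

Call a component of one of these graphs {\it small} if it misses $x_0$. For a small component $K$, let $\rho(K)+1$ be the rank of the image of $\pi_1(K)$ in $N$. A small component lies entirely above height $c$ or entirely below height $-c$. The lower ones are the same for $\Delta$ and $\Delta''$, and the upper ones differ by the translation $t$. So the sum of $\rho$ over the small components takes the same value $\rho_0$ for $\Delta$, $\Delta''$ and $\Delta'$.

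Each component $K$ of $\Delta'$ is obtained from some components of $\Delta$ by adding $v_K$ vertices and $e_K$ edges. Put
\[
n_K=e_K-v_K+\sum_i\rho(K_i),
\]
where the $K_i$ are the small components of $\Delta$ contained in $K$. By van Kampen's theorem, $\rho(K)\leq n_K$ if $K$ is small. Likewise, if $K$ contains $x_0$, then $A$ is generated by $H$ and $n_K$ further elements.

The added cells represent each cell of $G_1\backslash T$ exactly once. Therefore $\sum_K n_K=d+\rho_0$. The small components contribute at least $\rho_0$ to this sum, so $n_K\leq d$ for the component of $x_0$. This proves the claim. The same argument with the paths $p^+(e)$ shows that $A$ is generated by $tHt^{-1}$ and $d$ further elements.

\medskip
\noindent{\bf 4. The additional generators are free.}
Let $K\leq N$ be finitely generated, with $G_1=\langle K,t\rangle$. Suppose that $K'=\langle K,tKt^{-1}\rangle$ is generated by $K$ and $x_1,\dots,x_d$. We show that the resulting map $K*F_d\to K'$ is an isomorphism.

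Let $k$ be the dimension of the space of cocycles $K'\to\cD$ which vanish on $K$. The subgroup $\chi^{-1}(n\Z)$ is generated by $t^n$ and the groups $t^jKt^{-j}$, $0\leq j\leq n$. Restricting its cocycles successively to these, and using \eqref{dim}, we get
\[
nd+1\leq 1+\rk K+nk\qquad\text{for all } n\geq1.
\]
Hence $k\geq d$. A cocycle which vanishes on $K$ is determined by its values on the $x_j$. So there are cocycles $f_1,\dots,f_d$ which vanish on $K$ and satisfy $f_i(x_j)=\delta_{ij}$.

The kernel of $K*F_d\to K'$ acts freely on the Bass--Serre tree whose vertices are the cosets of $K$. The quotient graph has vertex set $K'/K$, with an edge $(g,j)$ from $gK$ to $gx_jK$ for each $g\in K'$ and each $j$. The cocycle $f_i$ is a function on its vertices, and it changes by $\delta_{ij}\,g$ along the edge $(g,j)$. Summing around an embedded circuit would give, for some $i$, a non-empty relation $\sum\pm g=0$ between distinct group elements. This is impossible in $\Q G\subset\cD$. So the quotient graph is a tree, and the kernel is trivial. The same holds with $t^{-1}$ in place of $t$.

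By Step 3 we obtain $A=H*F_+=tHt^{-1}*F_-$ with $F_\pm\cong F_d$. Applying the same statement to the groups $K=\langle t^lHt^{-l}: i\leq l\leq j\rangle$ shows that $N$ is the free product of the subgroups
\[
H,\qquad t^jF_+t^{-j}\ \ (j\geq0),\qquad t^jF_-t^{-j}\ \ (j<0).
\]
Let $G'$ be the abstract HNN-extension of $A$ along $H\to tHt^{-1}$. The corresponding subgroups of $G'$ generate the kernel of $G'\to\Z$, so this kernel maps isomorphically onto $N$. Hence $G'\to G_1$ is an isomorphism. \qed

\section{Appendix}

Here we compare Definition \ref{strong} with the usual notion of semistability; see \cite[Ch.~16]{Geo} for background. Let $G$ be one-ended and finitely presented, with Cayley graph $\Gamma$. Take $r$ so large that the complex $X$, obtained by attaching a $2$-cell along every loop of length at most $r$, is simply connected.

For a finite set of vertices $C$, let $X-C$ be the subcomplex of cells which miss $C$. Every finite set is contained in one for which $X-C$ is connected, and we use only such sets when forming fundamental groups. Base points are taken on a fixed proper ray.

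The group $G$ is semistable at infinity if and only if the tower $\{\pi_1(X-C)\}$ satisfies the Mittag-Leffler condition. This means that for each $C$ there is $D\supset C$ such that, for every $D'\supset D$, the groups $\pi_1(X-D')$ and $\pi_1(X-D)$ have the same image in $\pi_1(X-C)$.

\begin{lemma}\label{equiv}
A one-ended finitely presented group is strongly semistable if and only if it is semistable at infinity.
\end{lemma}

\begin{proof}
Suppose that $G$ is strongly semistable. By Lemma \ref{subgroup} we may assume that Definition \ref{strong} holds for $\Gamma$ and $r$. Given $C$, put $X_C=(X-C)\cup\Gamma$. Then $\pi_1(X-C)$ is a free factor of $\pi_1(X_C)$. Every cover of $X_C$ restricts to a cover of $\Gamma$ with $r$-defect in $N_r(C)$. Let $D$ be the set which Definition \ref{strong} gives for $N_r(C)$, enlarged so that $D\supset C$ and $X-D$ is connected.

Let $D'\supset D$, and take a base point $x\in X-D'$. The cover of $X_C$ corresponding to the image of $\pi_1(X-D',x)$ has a section over $X-D'$ through its base point. This section marks the restriction of the cover to $\Gamma$. So $\Gamma-D$ has a preferred section, and it passes through the same base point. Hence the image of $\pi_1(X-D,x)$ in $\pi_1(X_C,x)$ lies in that of $\pi_1(X-D',x)$. The same is then true in $\pi_1(X-C,x)$, which is the Mittag-Leffler condition.

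Conversely, suppose that $G$ is semistable, and take a marked cover with $r$-defect in $C$. If $C$ is empty, the cover extends over $X$ and is trivial. Then $\Gamma$ is flat because it is one-ended. Otherwise the cover extends over $X-C$. Let $D$ be given by the Mittag-Leffler condition, and choose $D'\supset D\cup D_\sigma$ and a base point $x\in X-D'$. The monodromy of $\pi_1(X-D',x)$ fixes $\sigma(x)$, and hence so does that of $\pi_1(X-D,x)$. Thus $\Gamma$ is flat outside $D$.
\end{proof}

\end{document}
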